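\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mlsa}{\textsc{Maximum Leaf Spanning Arborescence}}
\newcommand{\MaxLeaves}{\textsc{MaxLeaves}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Leafy spanning arborescences in DAGs by counting parents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a broadcast tree only the internal vertices relay the message, so one would like the tree to have many leaves.
Fernandes and Lintzmayer proved that their algorithm \MaxLeaves\ is a $\frac32$-approximation for the problem of finding a spanning arborescence with the most leaves in a rooted directed acyclic graph.
We give a direct proof of this theorem in a few lines.
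It counts the parents of a single set of vertices, and uses neither the witnesses of the original analysis nor the later reduction to weighted set packing.
The same count gives ratio~$\frac32$ in linear time and, together with a classical packing theorem, a short proof of Neuwohner's ratio~$\frac43$.
\end{abstract}

\maketitle

\section{Introduction}

Finding a spanning tree with as many leaves as possible in an undirected graph is a classical NP-hard problem.
For many years its best approximation ratio was~$2$~\cite{SBL}, and Zhang and Zhang~\cite{ZZ} have just announced a ratio slightly below~$\frac32$.
The directed version models a broadcast from a single source, in which the leaves are the vertices that never have to relay anything.

A \emph{rooted dag} is a directed graph $D$ with no directed cycle and with a vertex $r$, its \emph{root}, from which all vertices can be reached.
Parallel arcs play no role, and we assume there are none.
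A \emph{spanning arborescence} of $D$ is a spanning tree $T$ with all arcs directed away from~$r$.
If $vu$ is an arc of $T$, then $v$ is the \emph{parent} of $u$, and $u$ is a \emph{child} of~$v$.
A vertex is \emph{internal} if it has a child, and is a \emph{leaf} otherwise.
We write $\ell(T)$ for the number of leaves of $T$, and $n$ for the number of vertices of~$D$.
The \mlsa\ problem asks for a spanning arborescence that maximizes $\ell(T)$, and $\opt(D)$ denotes this maximum.

Schwartges, Spoerhase, and Wolff~\cite{SSW} showed that the problem is MaxSNP-hard on rooted dags, and gave a $2$-approximation.
Fernandes and Lintzmayer~\cite{FL} reached ratio~$\frac32$ with algorithm \MaxLeaves, which consists essentially of a greedy phase and a maximum matching.
Their proof keeps track of the components of two intermediate branchings and combines two upper bounds on $\opt(D)$.
One is taken from~\cite{SSW}.
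The other comes from assigning witnesses to certain vertices and decomposing an optimal arborescence accordingly.
With local search, they later gave a second $\frac32$-approximation and a $\frac75$-approximation~\cite{FL2}, and Neuwohner~\cite{N} gave a $\frac43$-approximation.

The simplest earlier route to ratio $\frac32$ that we know of, and the work closest to ours, is the case $k=2$ of Neuwohner's reduction~\cite[Section~2]{N}.
She expresses the number of leaves as the weight of a set packing, and converts arborescences to packings and back.
She then cuts each set of an optimal packing into the part covered by the greedy phase and the remainder, and bounds the two contributions separately.
The scheme of a greedy phase followed by a matching is older still.
Goldschmidt, Hochbaum, and Yu~\cite{GHY} used it for set cover, and Hassin and Lahav~\cite{HL} obtained ratio $\frac32$ with it for maximizing the number of unused colors in a graph coloring.

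Our proof compares internal vertices instead of leaves.
The vertices left without a parent by the greedy phase need parents in every solution, and the algorithm serves them with as few parents as possible.
So each greedy step costs at most one leaf with respect to the optimum, and it creates at least two.
This is the whole argument.
The additive bound it passes through (Lemma~\ref{lem:upper}) can also be extracted from the estimates in~\cite{FL} or~\cite{N}; our contribution is its direct proof.
That proof has no auxiliary packing problem and no weights, and it never looks at what the optimum does with the vertices covered by the greedy phase.

Section~\ref{sec:algo} recalls the algorithm, and Section~\ref{sec:ratio} contains the complete analysis.
Section~\ref{sec:other}, which is not needed for the main theorem, applies the same count to a faster algorithm and to one with a better ratio.
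Section~\ref{sec:future} lists some questions.

\section{The algorithm}
\label{sec:algo}

The algorithm starts with no arcs and gradually assigns parents.
A vertex other than $r$ is \emph{free} while it has no parent.
To \emph{expand} a vertex $v$ is to make $v$ the parent of all its free out-neighbors.
Algorithm~\ref{alg:main} is \MaxLeaves\ from~\cite{FL}, with its subroutines written out.
(The loops in~\cite{FL} skip the vertices that were already expanded.
This changes nothing, as these have no free out-neighbor.)

\begin{algorithm}
\begin{algorithmic}[1]
\Require{a rooted dag $D$}
\Ensure{a spanning arborescence $T$ of $D$}
\For{each vertex $v$, in any order} \label{line:first}
    \State expand $v$ if it has at least three free out-neighbors \label{line:greedy}
\EndFor
\State let $B$ be the set of vertices expanded so far, and $W$ the set of free vertices \label{line:BW}
\State let $G$ be the multigraph on $W$ with an edge $e_v=xy$ for each vertex $v$ that has exactly two out-neighbors $x,y$ in $W$
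\State let $M$ be a maximum matching in $G$ \label{line:matching}
\For{each $e_v\in M$}
    \State expand $v$
\EndFor
\For{each vertex $v$, in any order}
    \State expand $v$ if it has a free out-neighbor
\EndFor
\State \Return the spanning subgraph $T$ formed by the chosen arcs
\end{algorithmic}
\caption{\MaxLeaves($D$)}
\label{alg:main}
\end{algorithm}

Every vertex other than $r$ has an in-neighbor in $D$, so it ends up with exactly one parent.
Since $D$ is acyclic, following parents from any vertex leads to~$r$.
Hence $T$ is a spanning arborescence.
Line~\ref{line:matching} takes polynomial time by Edmonds' algorithm~\cite{E}, and all the rest takes linear time.

Right after its turn in the first loop, a vertex has at most two free out-neighbors, and no vertex ever becomes free again.
Therefore
\begin{equation}\label{eq:two}
    \text{every vertex of $D$ has at most two out-neighbors in $W$.}
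\end{equation}

\section{Approximation ratio}
\label{sec:ratio}

Fix an execution of \MaxLeaves($D$), with $B$, $W$, $G$, $M$, and $T$ as above.
We first see what the greedy phase gains, and then what it can lose.

\begin{lemma}\label{lem:lower}
    $\ell(T)\geq 2|B|+1$.
\end{lemma}
\begin{proof}
    Each of the $n-\ell(T)$ internal vertices of $T$ has a child, and those in $B$ have at least two more.
    Counting arcs, $n-1\geq n-\ell(T)+2|B|$.
\end{proof}

\begin{lemma}\label{lem:upper}
    $\opt(D)\leq \ell(T)+|B|$.
\end{lemma}
\begin{proof}
    Group the vertices of $W$ by their parent in an optimal arborescence~$T^*$.
    By~\eqref{eq:two}, the groups are singletons and pairs, and the pairs form a matching in~$G$.
    So there are at least $|W|-|M|$ groups, and $T^*$ has at least $|W|-|M|$ internal vertices.

    In $T$, the two ends of each edge of $M$ share a parent, so the vertices of $W$ have at most $|W|-|M|$ distinct parents.
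    Every other internal vertex of $T$ is in~$B$.
    Thus $T$ has at most $|B|$ more internal vertices than~$T^*$.
\end{proof}

\begin{theorem}[Fernandes and Lintzmayer~\cite{FL}]\label{thm:main}
    On every rooted dag $D$, algorithm \MaxLeaves\ returns in polynomial time a spanning arborescence $T$ with $\opt(D)<\frac32\,\ell(T)$.
\end{theorem}
\begin{proof}
    By the two lemmas, $\opt(D)\leq\ell(T)+|B|\leq\ell(T)+\frac{\ell(T)-1}{2}$.
\end{proof}

The inequality obtained, $3\ell(T)\geq 2\,\opt(D)+1$, is the one proved in~\cite{FL}, additive term included.
The ratio is shown there to be tight, and a similar example attains equality in both lemmas.
Take arcs from $v_{i-1}$ to $v_i$, $x_i$, and $y_i$ for $i=1,\dots,k$, and add a root with arcs to all these $3k+1$ vertices, so that $\opt(D)=3k+1$.
If the root comes last in the first loop, then $|B|=k$ and $\ell(T)=2k+1$.

\section{Using other matchings and packings}
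\label{sec:other}

The count above leaves room for a matching that is not maximum.
This lets us remove Edmonds' algorithm, the only outside result used so far.
The next lemma is folklore, a special case of the bound on short augmenting paths of Hopcroft and Karp~\cite{HK}.
We include a proof for completeness.

\begin{lemma}\label{lem:matching}
    In a loopless multigraph whose maximum matchings have $\nu$ edges, a matching $M$ with $\nu\leq\frac32|M|$ can be found in linear time.
\end{lemma}
\begin{proof}
    Call an edge $xy$ of the current matching \emph{improvable} if there are edges $xx'$ and $yy'$ with $x'$ and $y'$ distinct and uncovered.
    Start with a maximal matching $M_0$.
    Examine each edge $xy$ of $M_0$ once and, if it is improvable, replace it by such edges $xx'$ and~$yy'$.
    For this test it suffices to scan the edges at $x$ and at $y$, keeping up to two distinct uncovered neighbors of each, so the total time is linear.

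    Covered vertices stay covered.
    Hence the final matching $M$ is maximal, and the edges of $M_0$ that remain in it are still not improvable.
    A new edge $xx'$ is not improvable either, because $M_0$ already covered all neighbors of~$x'$.

    Each edge of a maximum matching has one or two ends covered by~$M$.
    Say $p$ of them have just one.
    No two of these meet the same edge of $M$, as that edge would be improvable, so $p\leq|M|$.
    Counting covered ends gives $2\nu-p\leq2|M|$, and thus $2\nu\leq3|M|$.
\end{proof}

\begin{theorem}\label{thm:linear}
    The \mlsa\ problem on rooted dags has a linear-time $\frac32$-approximation.
\end{theorem}
\begin{proof}
    Use Lemma~\ref{lem:matching} on $G$ in Line~\ref{line:matching}.
    The vertices $v$ with $e_v\in M$ lie outside $B$ and have two children each, so the count in Lemma~\ref{lem:lower} gives $\ell(T)\geq2|B|+|M|+1$.
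    As in Lemma~\ref{lem:upper}, $T^*$ has at least $|W|-\nu$ internal vertices, and $T$ has at most $|B|+|W|-|M|$.
    Hence
    \[
        \opt(D)-\ell(T)\ \leq\ |B|+\nu-|M|\ \leq\ |B|+\frac{|M|}{2}\ \leq\ \frac{\ell(T)-1}{2}\;. \qedhere
    \]
\end{proof}

In the opposite direction, a stronger subroutine gives ratio~$\frac43$.
The proof of this ratio in~\cite{N} analyzes a local search with swaps of up to ten sets by a two-stage charging argument.
We instead minimize the number of singleton groups.
This idea comes from work on set cover and unused colors by Halld\'orsson~\cite{H}, who obtained ratio $\frac43$ for the latter problem, and by Duh and F\"urer~\cite{DF}.
We only carry it over to arborescences, relying on the following extension of Edmonds' result.

\begin{theorem}[Cornu\'ejols, Hartvigsen, and Pulleyblank~\cite{CHP}]\label{thm:chp}
    Given a graph and a list of some of its triangles, one can find in polynomial time a collection of vertex-disjoint edges and listed triangles that covers the maximum number of vertices.
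\end{theorem}

\begin{theorem}[Neuwohner~\cite{N}]\label{thm:43}
    The \mlsa\ problem on rooted dags has a polynomial-time $\frac43$-approximation.
\end{theorem}
\begin{proof}
    Run Lines~\ref{line:first}--\ref{line:BW} with four in place of three in Line~\ref{line:greedy}.
    Then $4|B|+|W|\leq n-1$, and every vertex has at most three out-neighbors in~$W$.
    Let $\calS$ consist of the nonempty subsets of $W$ whose elements have a common in-neighbor.
    Apply Theorem~\ref{thm:chp} on the vertex set $W$, with the pairs in $\calS$ as edges and the triples in $\calS$ as listed triangles.
    This gives a partition of $W$ into members of $\calS$ with the least possible number $s$ of singletons.
    Give each part a common in-neighbor as parent.
    As in Section~\ref{sec:algo}, the result is a spanning arborescence~$T$, and it has at most $|B|+(|W|+s)/2$ internal vertices.

    Grouping $W$ by parents in an optimal arborescence also partitions $W$ into members of~$\calS$.
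    At least $s$ of the groups are singletons and none has more than three elements, so this arborescence has at least $(|W|+2s)/3$ internal vertices.
    Therefore
    \[
        4\bigl(n-\ell(T)\bigr)\ \leq\ \bigl(4|B|+|W|\bigr)+\bigl(|W|+2s\bigr)\ \leq\ n-1+3\bigl(n-\opt(D)\bigr)\;,
    \]
    that is, $4\ell(T)\geq3\,\opt(D)+1$.
\end{proof}

\section{Future directions}
\label{sec:future}

In view of Theorems~\ref{thm:linear} and~\ref{thm:43}, one may ask whether ratio $\frac43$ is attainable in linear time.
Also, Duh and F\"urer~\cite{DF} reach ratio $\frac{360}{289}$ for unused colors.
We expect their method to carry over to rooted dags, but have not checked the details.
Does some ratio below $\frac43$ have a proof as short as the ones above?

Acyclicity was used only to guarantee that every choice of parents yields an arborescence.
In a general rooted digraph the chosen arcs may close cycles.
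It would be interesting to know whether counting parents can be combined with a way of repairing these cycles, so as to improve on the ratio~$92$ of Daligault and Thomass\'e~\cite{DT}.

\begin{thebibliography}{99}

\bibitem{CHP}
G.~Cornu\'ejols, D.~Hartvigsen, and W.~Pulleyblank.
Packing subgraphs in a graph.
\emph{Operations Research Letters}, 1:139--143, 1982.

\bibitem{DT}
J.~Daligault and S.~Thomass\'e.
On finding directed trees with many leaves.
In \emph{Proc.\ IWPEC}, LNCS 5917, pages 86--97, 2009.

\bibitem{DF}
R.~Duh and M.~F\"urer.
Approximation of $k$-set cover by semi-local optimization.
In \emph{Proc.\ STOC}, pages 256--264, 1997.

\bibitem{E}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{FL}
C.~G. Fernandes and C.~N. Lintzmayer.
Leafy spanning arborescences in DAGs.
\emph{Discrete Applied Mathematics}, 323:217--227, 2022.
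arXiv:2007.07660.

\bibitem{FL2}
C.~G. Fernandes and C.~N. Lintzmayer.
How heavy independent sets help to find arborescences with many leaves in DAGs.
arXiv:2111.13464, 2021.

\bibitem{GHY}
O.~Goldschmidt, D.~S. Hochbaum, and G.~Yu.
A modified greedy heuristic for the set covering problem with improved worst case bound.
\emph{Information Processing Letters}, 48:305--310, 1993.

\bibitem{H}
M.~M. Halld\'orsson.
Approximating $k$-set cover and complementary graph coloring.
In \emph{Proc.\ IPCO}, LNCS 1084, pages 118--131, 1996.

\bibitem{HL}
R.~Hassin and S.~Lahav.
Maximizing the number of unused colors in the vertex coloring problem.
\emph{Information Processing Letters}, 52:87--90, 1994.

\bibitem{HK}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM Journal on Computing}, 2:225--231, 1973.

\bibitem{N}
M.~Neuwohner.
A $4/3$-approximation for the maximum leaf spanning arborescence problem in DAGs.
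arXiv:2407.04342, 2024.

\bibitem{SSW}
N.~Schwartges, J.~Spoerhase, and A.~Wolff.
Approximation algorithms for the maximum leaf spanning tree problem on acyclic digraphs.
In \emph{Proc.\ WAOA 2011}, LNCS 7164, pages 77--88, 2012.

\bibitem{SBL}
R.~Solis-Oba, P.~Bonsma, and S.~Lowski.
A 2-approximation algorithm for finding a spanning tree with maximum number of leaves.
\emph{Algorithmica}, 77:374--388, 2017.

\bibitem{ZZ}
Z.~Zhang and A.~Zhang.
Improved approximation algorithms for two spanning tree problems.
arXiv:2612.16418, 2026.

\end{thebibliography}

\end{document}
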